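\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Fundamental units and class number sums of indefinite binary quadratic forms with polynomial discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sarnak's class number sum is governed by the discriminants $t^2-4$, whose fundamental units are as small as possible. We determine all polynomial families that behave in this way, and separate the class number from the regulator in the others. Let $f\in\bZ[x]$ have positive leading coefficient and no repeated root. Outside explicit residue classes, on which a polynomial solution of Pell's equation specializes to a unit, the regulator of the discriminant $4f(n)$ exceeds $(\log n)^{3/2-\delta}$ for almost all $n$. The exponent rises to $2$ if $f$ has even degree and square leading coefficient, and to $5/2$ if Pell's equation for $f$ is solvable in $\bQ[x]$. The class number sums are smaller than Sarnak's order of magnitude by corresponding powers of the logarithm. The exponent $3/2$ was recently obtained by Diao for $f(x)=x$. The two larger exponents come from new forms of the determinant method.
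\end{abstract}

\section{Introduction}

Let $h(D)$ and $\epsilon(D)$ denote the class number and the fundamental unit, both in the narrow sense, of a positive non-square discriminant $D$. Siegel \cite{Si} established the formula
\[
\sum_{D<X}h(D)\log\epsilon(D)\sim\frac{\pi^2}{18\zeta(3)}X^{3/2}
\]
predicted by Gauss. The basic problem is to separate the two factors. One expects $h(D)$ to be usually tiny, and Hooley \cite{Ho} conjectured that $\sum_{D<X}h(D)$ has order $X(\log X)^2$. The trivial bound, however, is only $\log\epsilon(D)\gg\log D$.

Sarnak \cite{Sa1} avoided this difficulty by ordering the discriminants by their units. He deduced $\sum_{\epsilon(D)<X}h(D)\sim\mathrm{li}(X^2)$ from the prime geodesic theorem, and Raulf \cite{Ra} and Hashimoto \cite{Ha} refined this to arithmetic progressions and to fundamental discriminants. These sums are carried by the discriminants $(t^2-4)/u^2$ with $u$ small, for which the trivial bound is sharp. The values of the single polynomial $t^2-4$ already contribute the full order of magnitude \cite{Sa2}. This raises the question of which polynomials have such large class numbers, and what happens for the others.

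For the set of all discriminants, Hooley \cite{Ho}, Fouvry and Jouve \cite{FJ} and Reuss \cite{Re} improved the constant in the trivial bound for almost all $D$. Recently Diao \cite{Di} improved its order, proving that
\begin{equation}\label{diao}
\log\epsilon(D)\gg(\log D)^{3/2}(\log\log D)^{-1/2}\qquad\text{for almost all }D.
\end{equation}
His bound for the exceptional set is much larger than $X^{1/2}$, so it gives no information on the values of a non-linear polynomial $f$.

For such values, the known results go back to Schinzel \cite{Sc}. He showed that the period of the continued fraction of $\sqrt{f(n)}$ is unbounded if $f$ has odd degree or non-square leading coefficient. Otherwise it tends to infinity outside certain residue classes. If Pell's equation for $f$ has a polynomial solution, the period is $\gg\log n$ outside these classes (\cite{Lo}, \cite{DP}). The underlying mechanism, a principal ideal of bounded norm, gives regulators $\gg(\log n)^2$, as in the work of Yamamoto \cite{Ya}.

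In this paper we treat every $f$ without repeated roots. Put
\begin{equation}\label{kappa}
\kappa:=\begin{cases}
1,&\text{if $\deg f$ is odd or the leading coefficient is not a square},\\
3,&\text{if $P^2-fQ^2=1$ for some $P,Q\in\bQ[x]$ with $Q\ne0$},\\
2,&\text{otherwise}.
\end{cases}
\end{equation}
When $\kappa=3$ there may be \emph{special} residue classes of $n$, on which $P(n)+Q(n)\sqrt{f(n)}$ is a unit. The main result, Theorem \ref{main}, shows that for almost all other $n$ and every $\delta>0$,
\begin{equation}\label{intro}
\log\epsilon(4f(n))>(\log n)^{1+\kappa/2-\delta}.
\end{equation}
The exceptional set saves more than any power of the logarithm. Theorem \ref{sum} deduces that $\sum_{n\le X}h(4f(n))$ has Sarnak's size $X^{1+\deg f/2}(\log X)^{-1+o(1)}$ exactly when a special class exists. As far as we know, \eqref{intro} is new for every non-linear $f$.

The proof has three steps.
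\begin{enumerate}
\item[(i)] Cut the range of $n$ into short progressions.
\item[(ii)] Show by a determinant that the small solutions of $t^2-f(n)u^2=1$ in one progression satisfy a few relations $P(n)u+Q(n)t=0$.
\item[(iii)] Show that such a relation has few solutions unless it comes from a polynomial solution of Pell's equation.
\end{enumerate}
Step (ii) belongs to the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic and approximate forms of Heath-Brown \cite{HB1}, \cite{HB2}. For $\kappa=1$ it is essentially Diao's estimate in other coordinates. In particular, taking the relation linear in $(t,u)$ and of high degree in $n$ is his idea.

For $\kappa=2$ we adjoin rows taken from the expansion of $\sqrt f$ at infinity, in the spirit of the methods of Abel and Runge. For $\kappa=3$ we divide the unit by a power of the polynomial solution, which moves its size from the real place to finitely many primes. In step (iii) we use a resultant in place of Diao's square sieve, because our auxiliary polynomial may be a perfect square.

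The savings remain logarithmic. We do not improve \eqref{diao} for the set of all discriminants, and we obtain no power saving toward Hooley's conjecture.

\section{Determinant estimates}

Throughout, $f\in\bZ[x]$ has degree $g\ge1$, positive leading coefficient and no repeated root. The number $X$ is sufficiently large and $\cL:=\log X$. Constants may depend on $f$ and on the fixed parameters $b$ and $\delta$. We call a pair $(P,Q)\ne(0,0)$ in $\bZ[x]^2$ \emph{admissible} if its degrees are at most $\cL$ and its coefficients are at most $\exp(\cL^5)$ in absolute value.

Fix an integer $b\ge1$, and let $q$ be the largest power of $2b$ not exceeding $X^{1/10}$. Let $n_0\in[X^{9/10},X]$ be an integer with
\begin{equation}\label{padic}
|f(n_0)|_p\ge|q|_p^{1/4}\qquad\text{for all }p\mid 2b.
\end{equation}
Let $v$ run over $\infty$ and the primes $p\mid2b$, and put $\rho_\infty:=X^{1/4}$ and $\rho_p:=|q|_p^{-1/2}$. Then $\log\rho_v\gg\cL$.

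On the disc $|z|_v\le\rho_v$, the polynomial $f(n_0+qz)$ has an analytic square root $y_v(z)$. For $v=\infty$ we take the branch that is positive on the real axis, and $|y_\infty(z)|\ge X^{2/5}$. For $v=p$, the Gauss norm of $f(n_0+qz)/f(n_0)-1$ on the disc is at most $|q|_p^{1/4}<|4|_p$. So the binomial series converges, and $1/y_p$ has Gauss norm at most $|q|_p^{-1/8}$.

\begin{prop}\label{det1}
There is a constant $C_1$ with the following property. Let $N\ge1$, let $s_v$ be real numbers, and let $d$ be an integer such that
\[
1\le d\le\cL,\qquad d\ge C_1\cL^{-2}\sum_v s_v^2,\qquad d\log N\le\cL/20.
\]
Let $\cH$ be a set of integers $n=n_0+qz$ with $z\in\bZ\cap[0,N)$. Suppose that for each $n\in\cH$ we are given $t_n,u_n\in\bZ[1/b]$ with $t_n^2-f(n)u_n^2=1$, such that $\eta_{n,v}:=t_n+u_ny_v(z)$ satisfies
\[
s_\infty\le\log|\eta_{n,\infty}|\le s_\infty+\cL/20,\qquad \log|\eta_{n,p}|_p=s_p\quad(p\mid2b).
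\]
Then there is an admissible pair with $P(n)u_n+Q(n)t_n=0$ for all $n\in\cH$.
\end{prop}

\begin{proof}
Attach to $n=n_0+qz$ the row $(u_nz^a,\ t_nz^a)_{0\le a<d}$. Let $\Delta$ be the determinant of $2d$ such rows, belonging to $z_1,\dots,z_{2d}$. We show that $\Delta=0$.

At each place $v$, the row of $n$ equals $\eta_{n,v}A_+(z)+\eta_{n,v}^{-1}A_-(z)$, where
\[
A_\pm(z):=\Big(\pm\frac{z^a}{2y_v(z)},\ \frac{z^a}{2}\Big)_{0\le a<d}.
\]
Therefore
\begin{equation}\label{expand}
\Delta=\sum_{S\subset\{1,\dots,2d\}}\ \prod_{i\in S}\eta_{n_i,v}\prod_{i\notin S}\eta_{n_i,v}^{-1}\cdot F_S(z_1,\dots,z_{2d}),
\end{equation}
where $F_S$ is the determinant with rows $A_+(z_i)$ for $i\in S$ and $A_-(z_i)$ for $i\notin S$.

Write $\#S=d+j$. The power series $F_S$ is alternating in the variables indexed by $S$, and also in the remaining ones. Hence it vanishes at the origin to order at least
\[
\binom{d+j}{2}+\binom{d-j}{2}=d^2-d+j^2.
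\]

Let $v=\infty$. On the polydisc of radius $\rho_\infty$ we have $|F_S|\le(2d)!\,\rho_\infty^{d^2-d}X^{-2d/5}$. Apply Schwarz's lemma to $\lambda\mapsto F_S(\lambda z_1,\dots,\lambda z_{2d})$. Since $\rho_\infty/N\ge X^{1/5}$, we get
\[
|F_S(z_1,\dots,z_{2d})|\le(2d)!\,N^{d^2}X^{-2d/5}X^{-j^2/5}.
\]
The product of the $\eta$'s in \eqref{expand} is at most $e^{2js_\infty}X^{d/10}$ in absolute value. Also $2js_\infty-j^2\cL/5\le5s_\infty^2/\cL$. Thus
\[
|\Delta|\le4^d(2d)!\,N^{d^2}X^{-3d/10}\exp(5s_\infty^2/\cL).
\]

Let $v=p$. The Gauss norm of $F_S$ on the polydisc of radius $\rho_p$ is at most $\rho_p^{d^2-d}|4|_p^{-d}|q|_p^{-d/8}$. As $|z_i|_p\le1$, the order of vanishing gives
\[
|\Delta|_p\le|4|_p^{-d}|q|_p^{-d/8}\max_j e^{2js_p}\rho_p^{-j^2}
\le|4|_p^{-d}|q|_p^{-d/8}\exp(s_p^2/\log\rho_p).
\]

The rational number $\Delta$ is integral at all other primes. If it were non-zero, the product formula would give
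\[
0\le\Big(-\frac3{10}+\frac1{20}+\frac1{80}\Big)d\cL+O(d\log2d)+O\Big(\cL^{-1}\sum_vs_v^2\Big).
\]
This is false when $C_1$ and $X$ are large. Hence the matrix of all the rows has rank less than $2d$.

Taking $C_1\ge1$, we have $|s_v|\le\cL^{3/2}$. After clearing the denominators in each row, the entries are therefore at most $\exp(\cL^2)$. Cramer's rule gives a non-zero integral kernel vector of size $\exp(O(\cL^3))$. Regard it as a pair of polynomials in $z$, substitute $z=(x-n_0)/q$, and multiply by $q^d$. The resulting pair is admissible.
\end{proof}

A unit of size $X^\theta$ requires $d\gg\theta^2$ in Proposition \ref{det1}. If the curve $y^2=f(x)$ has two rational points at infinity, about $\theta^2/\cL$ solutions suffice.

\begin{prop}\label{det2}
Suppose that $g=2\gamma$ and that the leading coefficient of $f$ is $\ell^2$, with $\ell\ge1$ an integer. Fix $0<\delta<1$. There is a constant $C_2$ with the following property. Let $N\ge1$, and let $k\ge0$ and $r$ be integers with $r\equiv k+\gamma\bmod2$ and
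\[
k,r\le\cL^{1-\delta},\qquad r\ge\gamma+2+C_2k^2/\cL,\qquad r\log N\le\cL/10.
\]
Let $n_0\in[X^{9/10},X]$, and let $\cH$ be a set of integers in $[n_0,n_0+N)$. Suppose that for each $n\in\cH$ we are given $t_n,u_n\in\bZ$ with $t_n^2-f(n)u_n^2=1$, such that
\[
n_0^{k/2-1/4}\le\eta_n:=t_n+u_n\sqrt{f(n)}\le n_0^{k/2+1/4}.
\]
Then there is an admissible pair with $P(n)u_n+Q(n)t_n=0$ for all $n\in\cH$.
\end{prop}

\begin{proof}
For a suitable $R\ge1$, the function $\sqrt{f(x)}$ has an expansion
\[
y(x)=\sum_{i\ge0}b_ix^{\gamma-i},\qquad b_0=\ell,
\]
convergent on $|x|\ge R$. The binomial series shows that $(4\ell^2)^ib_i\in\bZ$ and $|b_i|\le e^{O(i+1)}$.

Put $M:=(r+k+\gamma)/2$. Consider the space of functions $\varphi=P+Qy$ with $\deg P<M$ and $\deg Q<M-\gamma$. It has dimension $r+k$, and its monomial basis will index the columns of a matrix. Write $\varphi^\pm(x):=P(x)\pm Q(x)y(x)$. The matrix has two kinds of rows.
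\begin{itemize}
\item There are $k$ \emph{coefficient rows}, giving $(4\ell^2)^k$ times the coefficients of $x^{M-1},\dots,x^{M-k}$ in $\varphi^+$. Their entries are integers of size $e^{O(k)}$.
\item For each $n\in\cH$ there is the integral row
\[
\varphi\longmapsto P(n)u_n+Q(n)t_n=\frac{\varphi^+(n)\eta_n-\varphi^-(n)\eta_n^{-1}}{2y(n)}.
\]
\end{itemize}

The coefficient rows are linearly independent. Indeed, their kernel is the Riemann--Roch space of the divisor $(M-1-k)\infty_++(M-1)\infty_-$ on the curve $y^2=f(x)$. The curve has genus $\gamma-1$ and the divisor has degree $r+\gamma-2>2\gamma-4$, so the kernel has dimension $r$.

To see that the matrix has rank less than $r+k$, it therefore suffices to prove that $\Delta=0$, where $\Delta$ is formed from the coefficient rows and the rows of any $n_1,\dots,n_r\in\cH$. As before,
\begin{equation}\label{expand2}
\Delta=\prod_{i=1}^r\frac1{2y(n_i)}\sum_{S\subset\{1,\dots,r\}}\pm\prod_{i\in S}\eta_{n_i}\prod_{i\notin S}\eta_{n_i}^{-1}\cdot F_S(n_1,\dots,n_r).
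\end{equation}
Here $F_S(x_1,\dots,x_r)$ is the determinant made of the coefficient rows, the rows $\varphi^+(x_i)$ for $i\in S$, and the rows $\varphi^-(x_i)$ for $i\notin S$.

Put $a:=\#S$ and $a':=r-a$. Let $V_S$ be the product of the Vandermonde determinants of the two groups of variables. Since $F_S$ is alternating in each group, $G_S:=F_S/V_S$ is holomorphic where all $|x_i|\ge R$.

For $i\in S$, subtracting multiples of the coefficient rows shows that $F_S$ has degree at most $M-1-k$ in $x_i$ at infinity. For $i\notin S$ its degree is at most $M-1$. Hence the Laurent expansion of $G_S$ has degree at most $e_i$ in $x_i$, where
\[
e_i:=M-k-a\quad(i\in S),\qquad e_i:=M-a'\quad(i\notin S).
\]

Apply the maximum principle to $G_S\prod_i x_i^{-e_i}$, one variable at a time, outside the circles $|x_i|=R+i$. On the product of these circles we have $|V_S|\ge1$, and so
\[
\Big|G_S\prod_ix_i^{-e_i}\Big|\le(r+k)!\,\exp\big(O(k^2)+O(r(r+k)\log2r)\big)=\exp\big(O(k^2)+o(r\cL)\big).
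\]
Moreover $n_i^{e_i}\le2n_0^{e_i}$ and $|V_S(n_1,\dots,n_r)|\le N^{r^2}$. It follows that the term of $S$ in the sum in \eqref{expand2} is at most $N^{r^2}n_0^{E}\exp(O(k^2)+o(r\cL))$ in absolute value, where
\begin{align*}
E&=a(M-k-a)+a'(M-a')+\frac{k(a-a')}2+\frac r4\\
&=r\Big(M-\frac k2\Big)-a^2-a'^2+\frac r4\ \le\ \frac{r\gamma}2+\frac r4.
\end{align*}
Since $y(n_i)\gg n_0^\gamma$ and $\gamma\ge1$, we obtain
\[
|\Delta|\le N^{r^2}n_0^{-r/4}\exp\big(O(k^2)+o(r\cL)\big)\le\exp\big(O(k^2)-r\cL/10\big)<1
\]
when $C_2$ is large. Thus the integer $\Delta$ vanishes.

The matrix has at most $\cL$ columns, and its entries are at most $\exp(\cL^2)$. Cramer's rule now gives an admissible pair.
\end{proof}

\section{Polynomials and Pell's equation}

\subsection{Relations between polynomial solutions and fundamental units}

Let $y^2=f(x)$, and denote the conjugation $y\mapsto-y$ by a bar. Put
\[
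\cU:=\{\zeta\in\bQ[x,y]\ \mid\ \zeta\bar\zeta=1\}.
\]
Let $\cN$ be the set of integers $n\ge1$ for which $f(n)$ is positive and not a square. For $n\in\cN$, the unit $\epsilon(4f(n))$ is the least number $t+u\sqrt{f(n)}>1$ with $t,u\in\bZ$ and $t^2-f(n)u^2=1$.

The substitution $(x,y)=(n,\sqrt{f(n)})$ sends $\zeta\in\cU$ to an element $\zeta(n)$ of norm $1$. We call $n\in\cN$ \emph{special} if $\zeta(n)$ is an algebraic integer for some $\zeta\in\cU\setminus\{\pm1\}$. If $\kappa\ne3$, then $\cU=\{\pm1\}$ and no $n$ is special. The next lemma is essentially classical (compare \cite{Sc}).

\begin{lem}\label{special}
Suppose that $\cU\ne\{\pm1\}$. Then $g$ is even, the leading coefficient of $f$ is a square, and $\cU=\pm\xi^{\bZ}$ for an element
\[
\xi=(A+By)/b,\qquad A,B\in\bZ[x],\quad b\in\bZ,\quad b\ge1,
\]
with $|\xi(n)|\asymp n^m$ as $n\to\infty$, where $m\ge1$. An integer $n\in\cN$ is special if and only if $b\mid2A(n)$. In that case $\log\epsilon(4f(n))\ll\log2n$.
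\end{lem}

\begin{proof}
The first two assertions follow by comparing leading terms in $P^2-fQ^2=1$.

Expand $y$ at infinity. The degree of the expansion of $\zeta$ is a homomorphism $\cU\to\bZ$. If $\zeta=P+Qy$ has degree $0$, then so does $\bar\zeta=\zeta^{-1}$. Then $Qy$ is bounded, so $Q=0$. The kernel is therefore $\{\pm1\}$, and we take for $\xi$ a generator of positive degree $m$.

A non-zero power of $\xi(n)$ is integral exactly when $\xi(n)$ is. This happens exactly when its trace $2A(n)/b$ is an integer.

Let $n$ be special, and put $\omega:=\sqrt{f(n)}$. The algebraic integers of $\bQ(\omega)$ whose $\omega$-coordinate lies in $b^{-1}\bZ$ form an order $O$. We have $bO\subset\bZ[\omega]$, and $\xi(n)$ is a unit of $O$. Some power $\xi(n)^k$ with $1\le k\le b^2$ is congruent to $1$ modulo $bO$, and hence lies in $\bZ[\omega]$. For large $n$ this gives $\epsilon(4f(n))\le|\xi(n)|^{b^2}$.
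\end{proof}

\subsection{On polynomial values with restricted prime factors}

The next lemma places no condition on the size of the coefficients or of the primes.

\begin{lem}\label{smooth}
Fix $0<\delta<1$. Let $G\in\bZ[z]$ have degree $e$ with $1\le e\le3\cL$. Let $\cS$ be a set of at most $\cL^7$ primes, and let $N\ge\exp(\cL^\delta)$. Then there are at most $N^{1-\delta/30}$ integers $z\in[0,N)$ such that $G(z)$ is non-zero and has all its prime factors in $\cS$.
\end{lem}

\begin{proof}
We may assume that $G$ is primitive. At most $e(2\sqrt N+1)$ integers lie within $\sqrt N$ of a complex root of $G$. All others satisfy $|G(z)|\ge N^{e/2}$.

For $p\in\cS$, Gauss's lemma gives a factorization over $\overline{\bQ}_p$,
\[
G(z)=\prod_{j=1}^e(\alpha_{p,j}z-\beta_{p,j}),\qquad\max(|\alpha_{p,j}|_p,|\beta_{p,j}|_p)=1.
\]
Let $z$ be one of the remaining integers to be counted, and put
\[
m_j(z):=\prod_{p\in\cS}p^{\lceil v_p(\alpha_{p,j}z-\beta_{p,j})\rceil},
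\]
where $v_p(p)=1$. Then $\prod_jm_j(z)\ge|G(z)|$, so $m_j(z)\ge\sqrt N$ for some $j$. This $m_j(z)$ has a divisor $m=m'p$ with $p\in\cS$ and $m'<\sqrt N\le m$.

For fixed $j$ and $m$, the integers $z$ with $m\mid m_j(z)$ lie in a single class modulo $m$. To see this, suppose that $p^k$ divides both $m_j(z)$ and $m_j(z')$, with $k\ge1$. Then $\alpha_{p,j}$ is a unit and $v_p(z-z')>k-1$, so $p^k\mid z-z'$.

The remaining integers therefore number at most $e\cdot\#\cS\cdot(\sqrt N+1)\Psi$. Here $\Psi$ counts the $m'<\sqrt N$ composed of primes in $\cS$. With $\sigma:=\delta/14$, Rankin's method gives
\[
\Psi\le N^{(1-\sigma)/2}\prod_{p\in\cS}(1-p^{\sigma-1})^{-1}\le N^{(1-\sigma)/2}\exp\big(4(\#\cS)^\sigma/\sigma\big).
\]
Since $(\#\cS)^\sigma\le\cL^{\delta/2}=o(\log N)$, the total is at most $N^{1-\delta/28+o(1)}$.
\end{proof}

\section{Main results}

Let $\cN^*$ be the set of non-special elements of $\cN$, and let $\kappa$ be as in \eqref{kappa}. For $\theta\ge1$, put
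\[
E(X;\theta):=\#\{n\in\cN^*\ \mid\ n\le X,\ \epsilon(4f(n))\le X^\theta\}.
\]
We first bound $E(X;\theta)$, with $\theta$ allowed to grow with $X$, and then turn to the class numbers.

\subsection{Lemmas}

\begin{lem}\label{relation}
Fix $b\ge1$ and $0<\delta<1$. Let $(P,Q)$ be admissible, let $n_0,q\ge1$ be integers, and let $N\ge\exp(\cL^\delta)$. Let $\cH\subset\cN$ consist of integers $n=n_0+qz$ with $z\in\bZ\cap[0,N)$. Suppose that for each $n\in\cH$ there is an element $\eta_n=t_n+u_n\sqrt{f(n)}$ of norm $1$, with $t_n,u_n\in\bZ[1/b]$, such that
\[
P(n)u_n+Q(n)t_n=0,\qquad \eta_n^2\ne\zeta(n)\quad\text{for all }\zeta\in\cU.
\]
Then $\#\cH\le N^{1-\delta/40}$.
\end{lem}

\begin{proof}
Divide $P$ and $Q$ by their primitive greatest common divisor, and discard its at most $\cL$ roots from $\cH$. The new polynomials are coprime in $\bQ[x]$. By the standard bound for the height of a factor, their coefficients are $\exp(O(\cL^5))$. We may assume that $\cH$ is still non-empty.

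Put $\varphi:=P+Qy$. For $n\in\cH$ we have $\varphi(n)\ne0$, and the given relation says that $\varphi(n)\eta_n$ is rational. Hence
\begin{equation}\label{eta}
\eta_n^2=\bar\varphi(n)/\varphi(n).
\end{equation}

Let $f_1$ be a primitive greatest common divisor of $P$ and $f$. Write $P=f_1P_1$ and $f=f_1f_2$ in $\bZ[x]$, and put $G:=f_1P_1^2-f_2Q^2$. Then
\[
\varphi\bar\varphi=f_1G,\qquad\frac{\bar\varphi}{\varphi}=\frac{f_1P_1^2+f_2Q^2-2P_1Qy}{G}.
\]
If $G$ were constant, $\bar\varphi/\varphi$ would belong to $\cU$, contrary to \eqref{eta} and the hypothesis. Thus $1\le\deg G\le3\cL$. In particular $P$ and $Q$ are both non-zero.

Since $f$ has no repeated root, $P$ and $f_2Q$ are coprime. The ideal they generate in $\bZ[x]$ therefore contains an integer $T\ne0$ with $\log|T|\ll\cL^6$. We may take their resultant, or one of the two polynomials if it is constant.

Let $n\in\cH$, so that $G(n)\ne0$. Suppose that a prime $p\nmid2bT$ divides $G(n)$. Then $p\nmid P(n)$, for otherwise $p$ would divide $f_2(n)Q(n)$ and hence $T$.

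As $p$ divides the norm of $\varphi(n)$, some prime ideal $\mathfrak p\mid p$ of $\bQ(\sqrt{f(n)})$ divides $\varphi(n)$. It does not divide $\bar\varphi(n)=2P(n)-\varphi(n)$. By \eqref{eta}, $\eta_n$ has non-zero valuation at $\mathfrak p$. This is impossible, because $\eta_n$ and $\eta_n^{-1}$ are integral away from $b$.

All prime factors of $G(n)$ thus divide $2bT$, and there are at most $\cL^7$ such primes. Lemma \ref{smooth}, applied to $G(n_0+qz)$, completes the proof.
\end{proof}

Write $\chi_D$ for the Kronecker symbol of $D$.

\begin{lem}\label{Lvalue}
All but $O(X^{2/3})$ positive integers $n\le X$ lie in $\cN$ and satisfy
\[
(\log\cL)^{-2}\ll L(1,\chi_{4f(n)})\ll(\log\cL)^2.
\]
\end{lem}

\begin{proof}
Let $1\le D_0\le X^{g+1}$. For every large prime $p\nmid D_0$, Weil's bound shows that $D_0f(n)$ is a non-residue for at least $p/3$ classes $n\bmod p$. By the large sieve, $D_0f(n)$ is a square for only $O(X^{1/2}\cL)$ integers $n\le X$, uniformly in $D_0$. The case $D_0=1$ disposes of the $n\notin\cN$.

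We use the following consequence of \cite[Proposition 2.2]{GS}. For fixed $a>0$, all but $O(Y^a)$ primitive characters of conductor at most $Y$ satisfy
\[
(\log\log Y)^{-1}\ll_a|L(1,\chi)|\ll_a\log\log Y.
\]
Take $Y=X^{g+1}$ and $a=1/(10(g+1))$. By the first paragraph, only $O(X^{3/5}\cL)$ integers $n$ give a character induced by an exceptional one. The Euler factors at the primes dividing $4f(n)$ change $L(1,\chi)$ by a factor at most $O(\log\cL)$ in either direction.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
Let $f\in\bZ[x]$ be non-constant, with positive leading coefficient and no repeated root. For every $0<\delta<1/2$ there is $c>0$, depending on $f$ and $\delta$, such that
\[
E(X;\theta)\ll X\exp\Big(-c\min\Big\{\log X,\ \frac{(\log X)^\kappa}{\theta^2}\Big\}\Big)
\]
uniformly for $1\le\theta\le(\log X)^{\kappa/2-\delta}$.
\end{thm}

\begin{proof}
Since $E(X;\theta)$ increases with $\theta$, we may assume that $\theta\ge\cL^{(\kappa-1)/2}$. Then
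\[
W:=\cL^\kappa/\theta^2\qquad\text{satisfies}\qquad\cL^{2\delta}\le W\le\cL.
\]
For a large constant $C$, put
\[
d:=\lceil C\cL/W\rceil,\qquad N:=\lfloor\exp(\cL/20d)\rfloor.
\]
Then $d\ll\cL^{1-2\delta}$, $\log N\asymp W$ and $N\ge\exp(\cL^\delta)$.

Take $b=1$ if $\kappa\ne3$, and take $b$ from Lemma \ref{special} if $\kappa=3$. Let $q=1$ if $\kappa=2$, and let $q$ be as in Section 2 otherwise.

The integers $n<X^{9/10}$ are negligible. Cover the remaining $n\le X$ by $O(X/N)$ progressions
\[
I=\{n_0+qz\ \mid\ z\in\bZ\cap[0,N)\},\qquad X^{9/10}\le n_0\le X.
\]
If $\kappa\ne2$, discard those that violate \eqref{padic}. Their elements satisfy $|f(n)|_p<|q|_p^{1/4}$ for some $p\mid2b$. Since $f$ has boundedly many roots modulo every power of $p$, we lose only $O(X^{1-c'})$ integers, for some $c'>0$.

Fix a remaining progression $I$. We divide the $n\in I$ counted by $E(X;\theta)$ into $\cL^{O(1)}$ classes, to each of which Lemma \ref{relation} applies. Write $\epsilon_n:=\epsilon(4f(n))$.

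\medskip\noindent{\bf The case of $\kappa=1$.}
Take $\eta_n:=\epsilon_n$. Classify $n$ by the interval $[s_\infty,s_\infty+\cL/20)$ containing $\log\epsilon_n$, where $s_\infty\in(\cL/20)\bZ$. There are $O(\theta)$ classes. In each of them $0\le s_\infty\le\theta\cL$ and $s_2=0$, so that
\[
\cL^{-2}\sum_vs_v^2\le\theta^2=\cL/W.
\]
Proposition \ref{det1} provides an admissible pair for each class. Since $\cU=\{\pm1\}$ and $\eta_n>1$, the last hypothesis of Lemma \ref{relation} holds.

\medskip\noindent{\bf The case of $\kappa=2$.}
Again take $\eta_n:=\epsilon_n$. Classify $n$ by an integer $k$ nearest to $2\log\epsilon_n/\log n_0$. Then $0\le k\le4\theta$, and $n_0^{k/2-1/4}\le\epsilon_n\le n_0^{k/2+1/4}$.

Choose $r\in\{d,d+1\}$ with $r\equiv k+\gamma\bmod2$. We have
\[
k^2/\cL\le16\cL/W,\qquad k,r\le\cL^{1-\delta/2},\qquad r\log N\le\cL/10.
\]
For large $C$, Proposition \ref{det2} (with $\delta/2$ in place of $\delta$) provides an admissible pair for each class. Here too $\cU=\{\pm1\}$, so Lemma \ref{relation} applies.

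\medskip\noindent{\bf The case of $\kappa=3$.}
With $\xi$ and $m$ as in Lemma \ref{special}, put
\[
j_n:=\Big\lfloor\frac{\log\epsilon_n}{\log|\xi(n)|}\Big\rfloor\le2\theta,\qquad\eta_n:=\epsilon_n\,\xi(n)^{-j_n}.
\]
This element has norm $1$ and coordinates in $\bZ[1/b]$. It satisfies $0\le\log|\eta_n|\le(m+1)\cL$.

In every $p$-adic embedding, $\epsilon_n$ is a unit and $|\xi(n)^{\pm1}|_p\le b$. Hence $s_p=\log|\eta_{n,p}|_p$ is $O(\theta)$, and it is an integral multiple of $\frac12\log p$.

Classify $n$ by the numbers $s_p$ for $p\mid2b$, and by an interval $[s_\infty,s_\infty+\cL/20)$ containing $\log|\eta_n|$ as before. There are $\cL^{O(1)}$ classes, and in each of them
\[
\cL^{-2}\sum_vs_v^2\ll1+\theta^2/\cL^2\ll\cL/W.
\]
For large $C$, Proposition \ref{det1} provides an admissible pair for each class.

Suppose that $\eta_n^2=\zeta(n)$ with $\zeta\in\cU$. Then $\zeta\xi^{2j_n}\in\cU$ specializes at $n$ to the algebraic integer $\epsilon_n^2\ne\pm1$. So $n$ is special, contrary to assumption. Lemma \ref{relation} therefore applies.

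\medskip
In all three cases, $I$ contributes at most $\cL^{O(1)}N^{1-\delta/40}\le N^{1-\delta/50}$ integers. Summing over $I$, we find
\[
E(X;\theta)\ll XN^{-\delta/50}+X^{1-c'}+X^{9/10}.
\]
The theorem follows, since $\log N\asymp W$ and $W\le\cL$.
\end{proof}

\begin{cor}\label{cor}
Fix $0<\delta<1/2$. Apart from $O(X\exp(-(\log X)^{\delta}))$ exceptions, every $n\le X$ in $\cN^*$ satisfies
\[
\log\epsilon(4f(n))>(\log n)^{1+\kappa/2-\delta},
\]
and the period of the continued fraction of $\sqrt{f(n)}$ has length $\gg(\log n)^{\kappa/2-\delta}$.
\end{cor}

\begin{proof}
Take $\theta=\cL^{\kappa/2-\delta}$ in Theorem \ref{main}. The fundamental unit of $\bZ[\sqrt{f(n)}]$ is the product of the complete quotients over one period, and each of these is less than $2\sqrt{f(n)}$. Hence a period of length $\lambda$ gives $\epsilon(4f(n))\le(4f(n))^\lambda$.
\end{proof}

\begin{rem}
The exceptional set is small enough for Corollary \ref{cor} to hold for almost all prime arguments $n\in\cN^*$. If $f(n)$ is squarefree, then $\epsilon(4f(n))$ is at most the sixth power of the fundamental unit of $\bQ(\sqrt{f(n)})$. For these $n$ the bounds also hold, up to a constant, for the regulator of the field.
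\end{rem}

\noindent{\bf Example.}
For $f=x^3+2$ we have $\kappa=1$. The regulator exceeds $(\log n)^{3/2-\delta}$ for almost all $n$.

For $f=x^4+x+1$, put $z=2(x^2+y)$ and $w=2xz+1$. This transforms $y^2=f(x)$ into $w^2=z^3-4z+1$, and sends the points at infinity to the neutral element and $(0,-1)$. Three times the latter point has $z=-7/4$, so it has infinite order by the Nagell--Lutz theorem. An element of $\cU\setminus\{\pm1\}$ would make it a torsion point. Hence $\kappa=2$, and the regulator exceeds $(\log n)^{2-\delta}$ for almost all $n$.

For $f=x^2+3$, the group $\cU$ contains $(2x^2+3+2xy)/3$. So $\kappa=3$, and $n$ is special exactly when $3\mid n$. The regulator is $\asymp\log n$ if $3\mid n$, and it exceeds $(\log n)^{5/2-\delta}$ for almost all other $n$.

\subsection{For class number sums}

\begin{thm}\label{sum}
Let $f$ be as in Theorem \ref{main}, of degree $g$. For every $\delta>0$,
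\begin{equation}\label{upper}
\sum_{n\in\cN^*,\ n\le X}h(4f(n))\ll\frac{X^{1+g/2}}{(\log X)^{1+\kappa/2-\delta}}.
\end{equation}
If a special integer exists, then
\begin{equation}\label{lower}
\sum_{n\text{ special},\ n\le X}h(4f(n))=\frac{X^{1+g/2}}{(\log X)^{1+o(1)}}.
\end{equation}
In particular, the sum over all $n\le X$ in $\cN$ has the size \eqref{lower} if and only if $P^2-fQ^2=1$ has a solution in $\bQ[x]$ with $Q\ne0$ and $2P(n)\in\bZ$ for some integer $n$.
\end{thm}

\begin{proof}
Dirichlet's formula reads $h(D)\log\epsilon(D)=\sqrt D\,L(1,\chi_D)$. Together with $L(1,\chi_D)\ll\log D$, it gives $h(4f(n))\ll X^{g/2}$ for every $n\le X$ in $\cN$. The exceptions in Lemma \ref{Lvalue} are therefore negligible in both sums.

We may assume that $\delta<1/2$. Apply Theorem \ref{main} with $\delta/2$ in place of $\delta$ and with $\theta=\cL^{\kappa/2-\delta/2}$. The integers counted by $E(X;\theta)$ contribute $O(X^{1+g/2}\exp(-c\cL^\delta))$ to \eqref{upper}. Every other term is $O(X^{g/2}(\log\cL)^2/(\theta\cL))$. This proves \eqref{upper}.

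If a special integer exists, Lemma \ref{special} shows that the special integers are the elements of $\cN$ in a non-empty union of classes modulo $b$. For each of them, $\log\epsilon(4f(n))\asymp\log2n$. Dirichlet's formula and Lemma \ref{Lvalue} now give \eqref{lower}.

Finally, the condition $2P(n)\in\bZ$ is periodic in $n$, and $\cN$ has density one. So the condition in the last assertion is equivalent to the existence of a special integer.
\end{proof}

\noindent{\bf Example.}
For $f=x^2+3$, the class numbers are distributed very unevenly among the classes modulo $3$:
\[
\sum_{\substack{n\le X\\3\mid n}}h(4n^2+12)=\frac{X^2}{(\log X)^{1+o(1)}},\qquad
\sum_{\substack{2\le n\le X\\3\nmid n}}h(4n^2+12)\ll\frac{X^2}{(\log X)^{5/2-\delta}}.
\]
For $f=x^4+x+1$, the whole sum is $O(X^3(\log X)^{-2+\delta})$.

\end{document}
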